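\documentclass[aps,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Gauge-invariant lower bounds on the condensate and on a critical number of flavours in QED3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landau-Khalatnikov-Fradkin transformation shows that a critical number of flavours in noncompact QED3 is gauge independent, provided that one exists. It does not show that chiral symmetry is ever broken. We prove, without truncation and in every covariant gauge, that the quenched theory has a condensate of at least $c\,e^4$, with $c>0$ independent of the volume and the ultraviolet cutoffs. With $0<N_f<1/2$ dynamical four-component flavours, at any fixed cutoffs, the condensate cannot vanish faster than $m^{2N_f}$. At $N_f=1/2$ it cannot vanish faster than $m\ln(1/m)$. The number of flavours at which the chiral susceptibility first becomes finite is therefore gauge independent and at least $1/2$. The bounds originate in localised gauge field fluctuations that carry a Loss-Yau zero mode.
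\end{abstract}

\maketitle

\section{Introduction}
\label{sec:one}

Noncompact quantum electrodynamics in three dimensions (QED3) is one of the simplest gauge theories in which to ask whether fermions acquire mass dynamically. In the chiral limit its only scale is the coupling, $e^2$. It serves as a testing ground for methods intended for QCD and as an effective theory of planar condensed matter systems \cite{MT}.

Dynamical chiral symmetry breaking (DCSB) is expected to occur only below a critical number, $N_f^c$, of four-component flavours \cite{ANW}. At next-to-leading order in $1/N_f$ the gap equation gives the gauge-independent estimate $N_f^c\approx2.85$ \cite{GP,KT}. Simulations by Karthik and Narayanan find no condensate for $N_f\geq1$ \cite{KN1}, but find $1.5(1)\times10^{-4}e^4$ in the quenched theory \cite{KN2}, which was first simulated in Ref.\,\cite{HK}. Conformal bootstrap results, surveyed in Ref.\,\cite{DLN}, favour symmetry breaking at $N_f=1$ and not at $N_f=2$. On the rigorous side, the inequalities of Vafa and Witten \cite{VW} provide Dirac eigenvalues of order $1/L$ in a box of side $L$, whereas a condensate requires a spacing of order $1/L^3$ \cite{BC}. We know of no proof of DCSB in continuum QED3 for any $N_f$, including zero.

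Bashir, Raya, S\'anchez-Madrigal and Roberts \cite{BRSR} used the Landau-Khalatnikov-Fradkin (LKF) transformation \cite{LKF} to argue that $N_f^c$ is gauge independent if it exists. They exhibited the transition in a model for the vertex and vacuum polarisation. Their expectations for the full theory rest explicitly on the assumption that the quenched theory breaks chiral symmetry.

We prove that assumption, with a bound that is uniform in the regulators. We then restore the fermion determinant and show that the chiral susceptibility is infinite for all $N_f\leq1/2$. This supplements the conditional invariance statement of Ref.\,\cite{BRSR} with unconditional bounds that hold in every covariant gauge. The number $1/2$ is smaller than the estimate from the $1/N_f$ expansion, but it involves no approximation.

The mechanism is related to the rare-region resonances that Nandkishore, Huse and Sondhi proposed for disordered Weyl semimetals \cite{NHS}. Their effect at zero energy was disputed \cite{BDA}. In the work closest to ours, Wilson recently showed that a smooth random potential gives a nonzero mean nodal density of states \cite{Wilson}. Lower bounds obtained by averaging over a local coupling go back to Wegner \cite{Wegner,HM}. QED3 presents three obstacles to such arguments: the perturbation $\sigma\cdot a$ has no definite sign; the gauge field becomes a distribution when the cutoff is removed; and the determinant suppresses the resonances. We use the zero mode of Loss and Yau \cite{LY,ES} and the paracontrolled method \cite{GIP,AC}, which was applied to a two-dimensional white-noise magnetic field in Ref.\,\cite{MM}. Our replacement of monotonicity by a count of complex poles is in the spirit of Ref.\,\cite{Bourgain}.

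We define the theory and recall its gauge covariance in Sec.\,\ref{sec:two}, state and prove the bounds in Sec.\,\ref{sec:three}, and discuss their scope in Sec.\,\ref{sec:four}.

\section{Untruncated QED3 and its gauge covariance}
\label{sec:two}

We absorb the charge into the gauge field and set $e^2=1$. With a parity-even mass, $0<m\leq1$, the four-component fermion kernel is ${\rm diag}(m+iD,\,m-iD)$, where
\begin{equation}
D=D_0+\sigma\cdot A\,,\qquad D_0=-i\sigma\cdot\nabla\,,
\end{equation}
acts on periodic two-component spinors on a torus of side $L\geq20$. We write
\begin{equation}
G=(D-im)^{-1},\qquad \im G=\frac{m}{D^2+m^2}\,.
\end{equation}

In the quenched measure, $\Prob_0$, the nonconstant modes of $A$ are Gaussian with propagator
\begin{equation}
\frac{\delta_{\mu\nu}-(1-\xi)k_\mu k_\nu/k^2}{k^2\,(1+k^2/\Lambda^2)^8}\,,\qquad \xi\geq0\,,\quad\Lambda\geq1\,.
\end{equation}
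The constant mode is independent and uniform on $[-\pi/L,\pi/L]^3$, which is one period under large gauge transformations. We regularise $\ln\det(D^2+m^2)$ in the Pauli-Villars manner, with $\Lambda_f\geq1$:
\begin{equation}
W_m(A)=\Tr\,[\ln(1-u)+u]\leq0\,,\qquad u=\frac{\Lambda_f^2}{D^2+m^2+\Lambda_f^2}\,.
\end{equation}
For real $N_f\geq0$ the full measure is $d\Prob=Z(m)^{-1}e^{N_fW_m}d\Prob_0$. Expectations are written $\E$ and $\E_0$. The condensate per flavour is
\begin{equation}
\label{Sigma}
\Sigma_L(m)=-\langle\bar\psi\psi\rangle=\frac1{L^3}\,\E\Tr\frac{2m\,u^2}{D^2+m^2}\,,\qquad
\partial_m\ln Z=N_fL^3\,\Sigma_L(m)\,.
\end{equation}

The field in gauge $\xi$ is the Landau gauge field plus $\sqrt\xi\,\nabla\phi$, where $\phi$ is an independent Gaussian field. Since $W_m$ is gauge invariant, this remains true under $\Prob$. Averaging the phase $e^{-i\sqrt\xi[\phi(x)-\phi(0)]}$ gives the LKF transformation of the fermion propagator \cite{LKF},
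\begin{equation}
\label{LKF}
S(x;\xi)=S(x;0)\exp\Big[-\frac{\xi}{L^3}\sum_{k\neq0}\frac{1-\cos k\cdot x}{k^4(1+k^2/\Lambda^2)^8}\Big].
\end{equation}
The factor becomes $e^{-\varsigma|x|}$, $\varsigma=\xi/8\pi$, when the regulators are removed. The spectrum of $D$ does not depend on $\phi$, so $\Sigma_L(m)$ is exactly independent of $\xi$. We therefore work in Feynman gauge.

That gauge provides a convenient shift identity. For a smooth real vector field $a$, put
\begin{equation}
\ell_a(A)=\int d^3x\;\partial_\mu A_\nu\,\partial_\mu(1-\nabla^2/\Lambda^2)^8a_\nu\,.
\end{equation}
Under $\Prob_0$ this is a centred Gaussian variable of variance $\ell_a(a)\leq C\|a\|^2_{H^9}$. For gauge-invariant $\Phi\geq0$ and real $t$, the Cameron-Martin formula gives
\begin{equation}
\label{shift}
\E\,\Phi(A)=\E\Big[\Phi(A+ta)\,e^{N_f[W_m(A+ta)-W_m(A)]-t\ell_a(A)-t^2\ell_a(a)/2}\Big].
\end{equation}
The shift of the constant mode has no effect on the weight because we integrate that mode over a full period.

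We close this section with the reason for considering only chiral order parameters. Reference~\cite{BRSR} also diagnoses confinement through the zeros of $\Delta_S(\tau)=\frac14\int d^2x\,{\rm tr}\,S(x)$, and argues that the LKF transformation preserves them. However, it is the derivative $\Delta_S'(\tau)$ that is multiplied by $e^{-\varsigma\tau}$, so that $e^{-\mu\tau}$ is mapped to $\mu\,e^{-(\mu+\varsigma)\tau}/(\mu+\varsigma)$. For $\varsigma=3$ the positive function $e^{-\tau}(1+\frac12\cos3\tau)$ is thus mapped to $\frac14e^{-4\tau}[1+\frac25\sqrt{10}\cos(3\tau+\vartheta)]$, with $\vartheta$ a constant, which has infinitely many zeros. This does not contradict the model results of Ref.\,\cite{BRSR}, but gauge invariance of that criterion does not follow from Eq.\,(\ref{LKF}) alone.

\section{DCSB and the critical number of flavours}
\label{sec:three}

Let $\Sigma(m)=\limsup_{L\to\infty}\Sigma_L(m)$. There are two natural critical numbers,
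\begin{equation}
N_f^c=\sup\{N_f:\ \Sigma(m)\not\to0\ \text{as}\ m\to0\}\,,\qquad
N_f^\chi=\inf\{N_f:\ \Sigma(m)=O(m)\ \text{as}\ m\to0\}\,,
\end{equation}
with the value $\infty$ allowed. The first marks the loss of the condensate and the second the onset of a finite chiral susceptibility. Both are gauge independent. They coincide in the gap equation analyses of Refs.\,\cite{ANW,GP,KT}. There the transition occurs at mass anomalous dimension $\gamma_m=1/2$, which is also where the bilinear correlator, $\propto|x|^{2\gamma_m-4}$, ceases to be integrable at large distances. We do not assume that they coincide in the full theory.

\begin{theorem}
The following statements hold in every covariant gauge.

(a) Let $N_f=0$. There are absolute constants $c,m_0>0$ such that
\begin{equation}
\Sigma_L(m)\geq c\qquad\text{for all}\quad 0<m\leq m_0\,,\quad L\geq20\,,\quad\Lambda,\Lambda_f\geq1\,.
\end{equation}

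(b) For any fixed $\Lambda,\Lambda_f\geq1$,
\begin{equation}
\limsup_{m\to0}\frac{\Sigma(m)}{m^{2N_f}}>0\quad(0<N_f<\tfrac12)\,,\qquad
\limsup_{m\to0}\frac{\Sigma(m)}{m\ln(1/m)}>0\quad(N_f=\tfrac12)\,.
\end{equation}

Hence the set defining $N_f^c$ is not empty, and $N_f^\chi\geq1/2$.
\end{theorem}

Part (a) allows the limits in $L$, $\Lambda$ and $m$ to be taken in any order. It includes $\Lambda_f=1$, so the bound is not produced by the ultraviolet term of order $m\Lambda_f$ in Eq.\,(\ref{Sigma}).

The proof has three ingredients. At short distances $G$ is close to the free propagator, provided that it is locally bounded (Sec.\,\ref{sec:short}). It is locally bounded in a typical field, however small $m$ is (Sec.\,\ref{sec:typical}). A small Loss-Yau field added to such a configuration then drives a resonance through zero (Sec.\,\ref{sec:zero}).

Below, $B_r$ denotes a ball of radius $r$ about a chosen centre, and $\|K\|_O=\|1_OK1_O\|$ is the operator norm of $K$ restricted to a set $O$. The positive constants $c$ and $C$ may change from line to line. They do not depend on $m$ or $L$ unless this is indicated. Before Sec.\,\ref{sec:dyn} they do not depend on the cutoffs either.

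\subsection{Short distances}
\label{sec:short}

Let $\Delta_j$, $j\geq-1$, be Littlewood-Paley blocks on $\mathbb R^3$ with radial symbols, and let $\|f\|_{s,p}=\sup_j2^{js}\|\Delta_jf\|_p$. Write $fg=f\prec g+f\circ g+f\succ g$, where $f\circ g=\sum_{|i-j|\leq1}\Delta_if\,\Delta_jg$ and $f$ has the higher frequency in $f\succ g$. The order of matrix factors is always retained. We use these standard estimates \cite{BCD,GIP,PT}, in which $1/p=1/p_1+1/p_2$:
\begin{equation}
\label{para}
\begin{aligned}
\|f\succ g\|_{s,p}&\leq C\|f\|_{s,p_1}\|g\|_{p_2}\,,\\
\|f\succ g\|_{s+s',p}&\leq C\|f\|_{s,p_1}\|g\|_{s',p_2}&&(s'<0)\,,\\
\|f\circ g\|_{s+s',p}&\leq C\|f\|_{s,p_1}\|g\|_{s',p_2}&&(s+s'>0)\,,\\
\|f\circ(g\succ h)-(f\circ g)h\|_{s+s'+s'',p}&\leq C\|f\|_{s,\infty}\|g\|_{s',\infty}\|h\|_{s'',p}&&(s+s'<0<s+s'+s'',\ s''<1)\,.
\end{aligned}
\end{equation}
Bernstein's inequality gives $\|f\|_q\leq C\|f\|_{s,p}$ for $0\leq3/p-3/q<s$. For $0<s<3/2$ it also gives
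\begin{equation}
\label{ball}
\|1_{B_\epsilon}f\|_2\leq C\epsilon^s\|f\|_{s,2}\,,\qquad\|1_{B_\epsilon}f\|_{-s,2}\leq C\epsilon^s\|f\|_2\,.
\end{equation}

Fix a smooth cutoff $\chi$, equal to one on $B_4$ and supported in $B_5$. With $\kappa=1/100$, define on $\mathbb R^3$
\begin{equation}
V=\chi\,\sigma\cdot A\,,\qquad Y=-D_0(1+D_0^2)^{-1}V\,,\qquad
R=2+\|V\|_{-1/2-\kappa,\infty}+\|V\circ Y\|_{-2\kappa,\infty}\,.
\end{equation}
The number $R$ measures the local roughness of the field. Note that $\|Y\|_{1/2-\kappa,\infty}\leq CR$.

\begin{lemma}
\label{lem:R}
$\E_0R\leq C$.
\end{lemma}

\begin{proof}
The constant mode adds bounded smooth functions to $V$ and $Y$. This changes $R$ by at most a constant factor, so we omit it.

Since $L^{-3}\sum_{0<|k|<1}k^{-2}\leq C$, we have $\E_0|\int fV|^2\leq C\|f\|_{H^{-1}}^2$. The variance of a linear or quadratic functional of a Gaussian field increases with the covariance. We may therefore estimate variances using the stationary spectral density $C/(1+k^2)$:
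\[
\E_0|\Delta_jV(x)|^2\leq C2^j,\qquad
{\rm Var}\,\Delta_j(V\circ Y)(x)\leq C\,2^{3j}\int_{1+|k|\geq c2^j}\frac{d^3k}{(1+k^2)^3}\leq C\,.
\]

The mean of $V\circ Y$ requires a cancellation. The covariance of $A$ is $\delta_{\mu\nu}g(y-z)$, where $g$ is even and $|g(y)|\leq C/|y|$ for $|y|\leq10$. Only that range enters, so we set $g=0$ beyond it. For $|i-j|\leq1$,
\[
\E_0[\Delta_iV\,\Delta_jY](x)=\iint dy\,dz\;k_i(x-y)\,\sigma_\mu h_j(x-z)\sigma_\mu\,\chi(y)\chi(z)\,g(y-z)\,.
\]
The kernels are rescaled Schwartz-class bumps of width $2^{-j}$: $k_i$ is even with $L^1$ norm $O(1)$, and $h_j$ is odd with $L^1$ norm $O(2^{-j})$. If $\chi(y)\chi(z)$ is replaced by $\chi(x)^2$, the integral vanishes by reflection about $x$. The error in this replacement is $O(2^{-j}\cdot2^{-j}\cdot2^j)$, which is summable. The mean is therefore bounded.

All these bounds decay rapidly away from $B_5$. Gaussian hypercontractivity extends them to moments of every order $p$. Bernstein's inequality with $3/p<\kappa$ then bounds the two norms in $R$.
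\end{proof}

\begin{lemma}
\label{lem:apriori}
Let $2\leq p\leq\infty$, let $\psi$ be supported in $B_4$, and put $\psi^\sharp=\psi-Y\succ\psi$. Then $D\psi=D_0\psi^\sharp+\mathcal R\psi$, where
\begin{equation}
\label{apriori}
\|\psi^\sharp\|_{3/4,p}+\|\psi\|_{1/2-\kappa,p}+\|\mathcal R\psi\|_{-1/8,p}\leq R^C\big(\|D\psi\|_{-1/4,p}+\|\psi\|_p\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $V+D_0Y=(1+D_0^2)^{-1}V$, the most singular term cancels and
\[
\mathcal R\psi=[(1+D_0^2)^{-1}V]\succ\psi-i\sigma_\mu(Y\succ\partial_\mu\psi)+V\prec\psi+V\circ\psi^\sharp+V\circ(Y\succ\psi)\,.
\]
Equations~(\ref{para}) give
\begin{equation}
\label{Ypsi}
\|Y\succ\psi\|_{1/2-\kappa,p}\leq CR\|\psi\|_p\,,
\end{equation}
and hence $\|\psi\|_{1/2-\kappa,p}\leq C\|\psi^\sharp\|_{5/8,p}+CR\|\psi\|_p$. They also show that every term of $\mathcal R\psi$ has regularity at least $-2\kappa$. For the last term one subtracts and adds $(V\circ Y)\psi$. Thus
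\[
\|\mathcal R\psi\|_{-1/8,p}\leq R^C(\|\psi^\sharp\|_{5/8,p}+\|\psi\|_p)\,.
\]
Insert this in $\|\psi^\sharp\|_{3/4,p}\leq C\|D_0\psi^\sharp\|_{-1/4,p}+C\|\psi^\sharp\|_p$. The interpolation inequality $\|\psi^\sharp\|_{5/8,p}\leq\eta\|\psi^\sharp\|_{3/4,p}+C\eta^{-5}\|\psi^\sharp\|_p$, with $\eta$ a sufficiently negative power of $R$, absorbs the remaining term. The absorbed norm is finite because $A$ is several times differentiable at finite $\Lambda$.
\end{proof}

We record an interior form of this estimate. Apply Eq.\,(\ref{apriori}) with nested cutoffs, lowering $1/p$ by at most $1/10$ at each step. For a fixed smooth $\chi'$ supported in $B_3$, and $|z|\leq1$, this gives
\begin{equation}
\label{interior}
\|\chi'\psi\|_{1/3,p}\leq R^C\big(\|(D-z)\psi\|_{L^p(B_3)}+\|\psi\|_{L^2(B_3)}\big)\,,\qquad2\leq p\leq\infty\,.
\end{equation}

\begin{lemma}
\label{lem:free}
Let $D_0^{-1}$ be the free massless propagator on $\mathbb R^3$. If $R\leq M$ and $\|G\|_{B_1}\leq M$, then
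\[
\|G-D_0^{-1}\|_{B_\epsilon}\leq C(M)\,\epsilon^{9/8}\qquad(\epsilon\leq1/4)\,.
\]
\end{lemma}

\begin{proof}
Constants here depend on $M$. Take $\chi'=1$ on $B_{1/2}$, supported in $B_1$. For $\|h\|_2=1$, the spinor $\psi'=\chi'G^*1_{B_1}h$ satisfies $\|\psi'\|_2+\|D\psi'\|_2\leq C$. Equation~(\ref{apriori}) with $p=2$ bounds $\|\psi'\|_{12/5}$. Since $\|D\psi'\|_{-1/4,12/5}\leq C\|D\psi'\|_2$, a second application, with $p=12/5$, bounds $\|\psi'\|_{18/5}$. By H\"older's inequality and duality,
\[
\|1_{B_1}G1_{B_\epsilon}\|\leq C\epsilon^{2/3}.
\]

Now let $f$ be a unit spinor supported in $B_\epsilon$ and put $\psi=\chi'Gf$. Then $D\psi=f+f'$, with $\|\psi\|_2+\|f'\|_2\leq C\epsilon^{2/3}$. Equations~(\ref{ball}) and (\ref{apriori}) give $\|\psi^\sharp\|_{3/4,2}+\|\mathcal R\psi\|_{-1/8,2}\leq C\epsilon^{1/4}$. Therefore
\[
\psi^\sharp-(D_0-i)^{-1}f=(D_0-i)^{-1}(f'-\mathcal R\psi-i\psi^\sharp)
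\]
has $\|\cdot\|_{7/8,2}$ norm at most $C\epsilon^{1/4}$, and so its $L^2(B_\epsilon)$ norm is at most $C\epsilon^{9/8}$. By Eqs.\,(\ref{ball}) and (\ref{Ypsi}), the $L^2(B_\epsilon)$ norm of $Y\succ\psi$ is at most $C\epsilon^{1/2-\kappa+2/3}\leq C\epsilon^{9/8}$. Finally, the kernel of $(D_0-i)^{-1}-D_0^{-1}$ is $O(1/|x|)$, so it contributes $O(\epsilon^2)$.
\end{proof}

\subsection{The propagator in a typical field}
\label{sec:typical}

For a bounded set $O$ define the local condensate
\[
\Theta_O(A)=\Tr\,1_O\frac{2mu^2}{D^2+m^2}1_O\,.
\]
Translation invariance and the inequality $(1-u^2)/(D^2+m^2)\leq2$ give
\begin{equation}
\label{local}
\E\,\Theta_O=|O|\,\Sigma_L(m)\,,\qquad2\|\im G\|_O\leq\Theta_O+4m\,.
\end{equation}
A small condensate therefore controls $\im G$. The difficulty is to control the Hermitian part of $G$ as $m\to0$.

\begin{lemma}
\label{lem:tight}
There are absolute constants $\delta,C>0$ such that, if $N_f=0$ and $\Sigma_L(m)\leq1$, then $\Prob_0(\|G\|_{B_1}>M)\leq CM^{-\delta}$ for all $M\geq1$.
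\end{lemma}

\begin{proof}
Let $\mathcal P(M)$ be the supremum of $\Prob_0(\|G\|_O>M)$ over all unions $O$ of two unit balls. Fix such an $O$. Let $O'$ be the union of the concentric balls of radius $3$, and let $R$ be the larger of the two values of the roughness. For large $M$ and small $\delta$, consider the event
\[
\mathcal E=\big\{\|G\|_O>M\,,\quad\|G\|_{O'}\leq CM^{1+\delta},\quad R\leq M^\delta,\quad\|\im G\|_{O'}\leq M^\delta\big\}.
\]
The set $O'$ is covered by a bounded number of unit balls. A union bound, Lemma~\ref{lem:R} and Eq.\,(\ref{local}) therefore give
\begin{equation}
\label{rec}
\Prob_0(\|G\|_O>M)\leq\Prob_0(\mathcal E)+C\,\mathcal P(M^{1+\delta})+CM^{-\delta}.
\end{equation}
We show that $\Prob_0(\mathcal E)\leq CM^{-\delta}$. Constants in exponents are independent of $\delta$.

\emph{Separating a smooth part.} Choose cutoffs $\chi_0,\dots,\chi_9$ supported in $O'$, with $\chi_0=1$ on the balls of radius $2$ and $\chi_{l+1}=1$ on the support of $\chi_l$. With $G_1=(D-i)^{-1}$,
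\[
\chi_lG=\chi_{l+1}G_1\chi_l+T_l\,\chi_{l+1}G\,,\qquad T_l=\chi_{l+1}G_1\big(i(m-1)\chi_l+[D,\chi_l]\big)\,.
\]
The operators $\chi_{l+1}G_1\chi_l$ and $T_l$ have $L^2$ operator norm at most $C$. By Eq.\,(\ref{interior}), they map $L^p$ to compactly supported functions of regularity $1/3$, with norm at most $R^C$. Approximation by step functions shows that their singular values obey $s_j\leq R^Cj^{-1/9}$. It follows that $T=T_0\cdots T_8$ has $s_j(T)\leq R^C/j$ and maps $L^2$ to $C^{1/3}$ with norm at most $R^C$. Let $\tilde T$ be the corresponding product for $G^*$. Iterating on both sides of $G$ gives
\[
\chi_0G\chi_0=F+H\,,\qquad H=T\chi_9G\chi_9\tilde T^*.
\]
On $\mathcal E$,
\begin{equation}
\label{FH}
\|F\|\leq C\,,\qquad s_j(F)\leq M^{C\delta}j^{-1/9},\qquad s_j(H)\leq M^{1+C\delta}j^{-2},
\end{equation}
and the kernel $H(x,y)$ has $C^{1/3}$ norm at most $M^{1+C\delta}$.

\emph{There are few poles.} Let $|a|\leq1$, with $a$ supported where $\chi_0=1$. Call $t\in\mathbb C$ a pole if $D+t\,\sigma\cdot a-im$ is not invertible. Equivalently, $-1/t$ is an eigenvalue of $\sigma\cdot a\,\chi_0G\chi_0$. Suppose there are $n$ poles in $|t|\leq2$. Weyl's product inequality for eigenvalues and singular values, with Eq.\,(\ref{FH}) and $n^n/n!\leq e^n$, gives
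\[
2^{-n}\leq\prod_{j\leq n}s_j(\chi_0G\chi_0)\leq\big[CM^{C\delta}(n^{-1/9}+Mn^{-2})\big]^n.
\]
Hence $n\leq n_*=CM^{1/2+C\delta}$.

\emph{One pole is close to zero.} On $\mathcal E$ there are $x,y\in O$ with $|H(x,y)|\geq cM$. Let $\mathbf H$ be the $4\times4$ matrix with blocks $H(x,x)$, $H(x,y)$, $H(y,x)$ and $H(y,y)$. Tile the torus by cubes of side $r$, comparable to $M^{-1/50}$. Choose distinct cubes $Q,Q'$ within distance $2r$ of $x,y$, respectively. Let $J$ be the isometry from $\mathbb C^4$ onto spinors that are constant on each of the two cubes. Then
\[
\|G-r^3J\mathbf HJ^*\|_{Q\cup Q'}\leq C+r^{3+1/3}M^{1+C\delta}.
\]
For small $\delta$, both this error and $\|\im G\|_{O'}$ are $o(r^3\|\mathbf H\|)$ as $M\to\infty$. We may thus replace $\mathbf H$ by its Hermitian part.

For any nonzero Hermitian $\mathbf H$ there are $b,b'\in\mathbb R^3$ such that ${\rm diag}(\sigma\cdot b,\sigma\cdot b')\mathbf H$ has a nonzero eigenvalue. To see this, suppose that the product is always nilpotent. With $b'=0$, the vanishing of the trace and determinant of $\sigma\cdot b\,\mathbf H_{11}$ forces $\mathbf H_{11}=0$. Likewise $\mathbf H_{22}=0$. Write $\mathbf H_{12}=w\,d\,w'^*$, with $w,w'$ unitary and $d\geq0$ diagonal. Choose $\sigma\cdot b=w\sigma_3w^*$ and $\sigma\cdot b'=w'\sigma_3w'^*$. The trace of the square of the product is then $2\,{\rm tr}\,d^2$, so $d=0$, a contradiction.

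Let $\varphi_Q$ be a fixed nonzero smooth bump, $0\leq\varphi_Q\leq1$, rescaled to $Q$. Put $a=b\,\varphi_Q+b'\varphi_{Q'}$. The nonzero eigenvalues of $\sigma\cdot a\,J\mathbf HJ^*$ are a fixed multiple of those just discussed. Now rescale both cubes to unit size. The Hermitian matrices of norm one form a compact set, and isolated eigenvalues are stable under small perturbations. Hence there is a fixed finite list of pairs $(b,b')$, with $|b|,|b'|\leq1$, for one of which $\sigma\cdot a\,G$ has an eigenvalue of modulus at least $cr^3M$. For that $a$ there is a pole in $|t|\leq\varrho=CM^{-47/50}$.

\emph{Averaging.} We have shown that $\mathcal E$ is covered by at most $Cr^{-6}$ events $\mathcal E_a$, with each $a$ deterministic. Here $\mathcal E_a$ is the gauge-invariant event that there is a pole in $|t|\leq\varrho$ and there are at most $n_*$ poles in $|t|\leq2$.

Replacing $A$ by $A+ta$ translates the poles by $-t$. So, for any $A$, the set of $t\in[0,1]$ with $A+ta\in\mathcal E_a$ has length at most $2\varrho n_*$. Average Eq.\,(\ref{shift}) over $0\leq t\leq\tau$, where $\tau=1/(1+\ell_a(a)^{1/2})\geq cr^9$. This gives
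\[
\Prob_0(\mathcal E_a)\leq\frac{2\varrho n_*}{\tau}\,\E_0e^{\tau|\ell_a(A)|}\leq C\varrho n_*r^{-9}.
\]
Consequently $\Prob_0(\mathcal E)\leq C\varrho n_*r^{-15}\leq CM^{-7/50+C\delta}\leq CM^{-\delta}$, once $\delta$ is fixed small enough.

Equation~(\ref{rec}) now gives $\mathcal P(M)\leq C\,\mathcal P(M^{1+\delta})+CM^{-\delta}$ for large $M$. Its iteration terminates, because $\mathcal P(M)=0$ for $M\geq1/m$. Therefore
\[
\mathcal P(M)\leq\sum_{k\geq0}C^{k+1}M^{-\delta(1+\delta)^k}\leq C'M^{-\delta}.\qedhere
\]
\end{proof}

\subsection{Inserting a zero mode}
\label{sec:zero}

Given $a$, let the subscript $t$ denote evaluation in the field $A+ta$.

\begin{lemma}
\label{lem:res}
There is an absolute constant $\rho>0$ with the following property. For every $M$ there is a smooth real $a$, supported in $B_{1/4}$, such that whenever $R\leq M$ and $\|G\|_{B_1}\leq M$, the function $G_t$ has exactly one pole, $t_0$, in
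\[
\mathcal D=\{t\in\mathbb C:\ {\rm dist}(t,[0,1])\leq4\rho\}\,.
\]
This pole is simple and $|t_0-1|\leq\rho$. With $\gamma=|\im t_0|$ and constants depending only on $M$,
\begin{equation}
\label{res}
\gamma\geq cm\,,\qquad\|\im G_t\|_{B_1}\geq\frac{c\,\gamma}{|t-t_0|^2}\quad(t\in\mathbb R)\,,\qquad\|G_t\|_{B_1}\leq\frac{C}{|t-t_0|}\quad(t\in\mathcal D)\,.
\end{equation}
\end{lemma}

\begin{proof}
On $\mathbb R^3$ put
\[
h=\frac3{1+x^2}\,,\qquad U=\frac{1+i\sigma\cdot x}{\sqrt{1+x^2}}\,,\qquad\nu=-U\sigma_3U^{-1}.
\]
The Loss-Yau field is given by $\sigma\cdot A=h\nu$ \cite{LY}. Its zero mode is known to be nondegenerate \cite{ES}, and we give a short argument for the form of this fact that we need.

By conformal covariance, $\mathcal G=h^{1/2}D_0^{-1}h^{1/2}$ is unitarily equivalent to $\frac32D_{S^3}^{-1}$. The Dirac operator on the unit sphere has eigenvalues $\pm(k+\frac32)$, $k\geq0$, with multiplicities $(k+1)(k+2)$ \cite{Bar}. So $\mathcal G$ is compact and has norm one. Direct differentiation identifies its eigenvectors with eigenvalues $\pm1$ as $f_\pm=h^{3/2}U^{\pm1}\phi_\pm$, where $\phi_\pm\in\mathbb C^2$.

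The operator $X_*=\mathcal G\nu$ is a contraction. If $X_*f=-f$, equality of norms forces $-\nu f=f_++f_-$ and $f=f_+-f_-$. These relations give
\[
(\sigma_3-1)\phi_+=(\sigma_3+1)U^{-2}\phi_-\,.
\]
The two sides lie in different eigenspaces of $\sigma_3$, so both vanish. The values of $U^{-2}$ are dense in $SU(2)$, whence $\phi_-=0$ and $\sigma_3\phi_+=\phi_+$. A contraction has no Jordan block on the unit circle. Thus $-1$ is an algebraically simple eigenvalue of $X_*$, and its eigenvector obeys $\nu f=-f$. Choose $\rho$ so that $1+tX_*$ is invertible on $\mathcal D\setminus\{1\}$.

Multiply $h^{1/2}$ by a smooth cutoff, equal to one on a large ball, to obtain $q$. Since $\mathcal G$ is compact, $qD_0^{-1}q\nu$ can be made arbitrarily close to $X_*$ in norm. Then rescale, $q(x)\to\lambda^{1/2}q(\lambda x)$ and $\nu(x)\to\nu(\lambda x)$, so that $q$ is supported in $B_\epsilon$. This changes $qD_0^{-1}q\nu$ only by a unitary equivalence, and $\|q\|_\infty^2\leq C/\epsilon$. Define
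\[
\sigma\cdot a=q^2\nu\,,\qquad X=qGq\,\nu\,.
\]
By Lemma~\ref{lem:free}, $\|X-qD_0^{-1}q\nu\|\leq C(M)\epsilon^{1/8}$. We fix $\epsilon$ small, depending only on $M$.

Perturbation theory for a simple eigenvalue now shows that $(1+tX)^{-1}$ has exactly one pole, $t_0$, in $\mathcal D$. It is simple, $|t_0-1|\leq\rho$, and $\|(1+tX)^{-1}\|\leq C/|t-t_0|$ on $\mathcal D$. Moreover, the unit vector $f$ with $Xf=-f/t_0$ satisfies $|\langle\nu f,f\rangle|\geq1/2$. The resolvent identity gives
\begin{equation}
\label{resolvent}
G_t=G-t\,Gq\nu(1+tX)^{-1}qG\,,\qquad qG_tq\,\nu=(1+tX)^{-1}X\,.
\end{equation}
The first relation proves the last bound in Eq.\,(\ref{res}). The second gives $qG_tq\,\nu f=f/(t-t_0)$. For real $t$ the operator $\im G_t=mG_t^*G_t$ is positive, so
\[
\frac{\gamma\,|\langle\nu f,f\rangle|}{|t-t_0|^2}=\langle q\nu f,\im G_t\,q\nu f\rangle=m\|G_tq\nu f\|^2\geq\frac{m}{\|q\|_\infty^2\,|t-t_0|^2}\,.
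\]
This proves the other two bounds.
\end{proof}

\subsection{From the resonance to the condensate}
\label{sec:quenched}

Let $0\leq N_f\leq1/2$ and $I=[1-2\rho,1+2\rho]$. Suppose that, on an event $\mathcal A$ of probability at least $1/2$, the conclusions of Lemma~\ref{lem:res} hold and
\begin{equation}
\label{needed}
|\ell_a(A)|\leq C\,,\qquad e^{N_f[W_m(A+ta)-W_m(A)]}\geq c\,|t-t_0|^{2N_f}\quad(t\in I)\,.
\end{equation}
Apply Eq.\,(\ref{shift}) to $\Theta_{B_1}\geq0$, integrate over $t\in I$, and retain only $\mathcal A$. Equations~(\ref{local}) and (\ref{res}) then give
\[
\Sigma_L(m)\geq c\,\E\Big[1_{\mathcal A}\int_{-\rho}^{\rho}\frac{\gamma\,ds}{(s^2+\gamma^2)^{1-N_f}}\Big]-Cm\,.
\]
Here $cm\leq\gamma\leq\rho$. The interval $|s|\leq\gamma$ alone contributes at least $\gamma^{2N_f}$. At $N_f=1/2$ the whole integral is $2\gamma\,{\rm arsinh}(\rho/\gamma)$, which increases with $\gamma$. For small $m$ we obtain
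\begin{equation}
\label{master}
\Sigma_L(m)\geq c\,m^{2N_f}\quad(N_f<\tfrac12)\,,\qquad\Sigma_L(m)\geq c\,m\ln(1/m)\quad(N_f=\tfrac12)\,.
\end{equation}

\emph{Proof of part (a).} If $\Sigma_L(m)>1$ there is nothing to prove. Otherwise, Lemmas~\ref{lem:R} and \ref{lem:tight} provide an absolute $M$ for which the hypotheses of Lemma~\ref{lem:res} hold with probability at least $3/4$. This fixes $a$. The variance of $\ell_a(A)$ is bounded uniformly in $L$ and $\Lambda$, and the second condition in Eq.\,(\ref{needed}) is trivial. Equation~(\ref{master}) therefore holds with absolute constants. \hfill$\square$

\subsection{Dynamical fermions}
\label{sec:dyn}

We now prove part (b). Constants may depend on $N_f\in(0,\frac12]$ and on the cutoffs. If $\Sigma(m)>m^{N_f}$ for arbitrarily small $m$, the claim is immediate. We may therefore assume that
\begin{equation}
\label{hyp}
\Sigma(m)\leq m^{N_f}\qquad(0<m\leq m_1\leq1)\,,
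\end{equation}
and allow constants to depend on $m_1$. It suffices to construct $\mathcal A$ for each small $m$ and all $L$ larger than some $L(m)$.

\emph{Free energy.} By interior elliptic regularity, $u$ maps $L^2$ to $H^2(B_1)$ with a norm that is polynomial in $\|A\|_{C^1(B_2)}$. The embedding of $H^2(B_1)$ in $L^2(B_1)$ is Hilbert-Schmidt. Hence $\E_0\Tr u^2\leq CL^3$. Also,
\[
\tfrac12\Tr u^2\leq-W_m\leq C(m)\Tr u^2,
\]
and $\E W_m$ increases with $N_f$, its derivative being a variance. It follows that $\Sigma_L(m)\leq C(m)$, locally uniformly in $m>0$. Jensen's inequality gives $\ln Z(m_1)\geq-CL^3$.

The reverse Fatou lemma can thus be applied to the integral of Eq.\,(\ref{Sigma}) over the mass. Using Eq.\,(\ref{hyp}), for fixed $m<\mu\leq m_1$ and large $L$ we find
\begin{equation}
\label{free}
\ln\frac{Z(\mu)}{Z(m)}\leq N_fL^3\mu^{1+N_f},\qquad\ln Z(m)\geq-CL^3.
\end{equation}
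The second bound follows from the first with $\mu=m_1$. Its constant is independent of $m$.

\emph{The field is locally bounded.} Let $\mathcal Q=\|\nabla A\|_{H^5}^2$, taken over the whole torus. Since $k^{10}(1+k^2/\Lambda^2)^{-8}$ is bounded and integrable, a Gaussian integration gives $\ln\E_0e^{\theta\mathcal Q}\leq CL^3$ for some small $\theta>0$. Because $W_m\leq0$,
\[
\theta\,\E\mathcal Q\leq\ln\E e^{\theta\mathcal Q}\leq\ln\E_0e^{\theta\mathcal Q}-\ln Z(m)\leq CL^3.
\]
Translation invariance and Sobolev embedding give $\E\|\nabla A\|_{C^3(B_5)}^2\leq C$.

A bound on this norm bounds $\ell_a(A)$. After a gauge transformation that subtracts a constant from $A$ on $B_5$, it also bounds $\|A\|_{C^3(B_5)}$ and $R$. The conclusions of Lemma~\ref{lem:res} are gauge invariant, so we may apply that lemma in the transformed gauge.

\emph{The propagator is locally bounded.} Let $n(\mu)$ be the number of eigenvalues of $D$ in $[-\mu,\mu]$. For $2m\leq\mu\leq1$, integration of $\partial_mW_m$ gives $W_\mu-W_m\geq c\,n(\mu)$. By Jensen's inequality,
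\[
N_f\,\E(W_\mu-W_m)\leq\ln[Z(\mu)/Z(m)]\,.
\]
Equation~(\ref{free}) then yields $\E\,n(\mu)\leq CL^3\mu^{1+N_f}$ for the finitely many values $\mu=2^jm\leq m_1$, $j\geq1$. Since $G$ is normal, $\|G\|_{B_1}\leq\|\,|G|\,\|_{B_1}$. A dyadic decomposition of the spectrum and translation invariance give
\[
\E\|G\|_{B_1}\leq\frac C{m_1}+C\sum_{2^jm\leq m_1}(2^jm)^{N_f}\leq C\,.
\]
By Markov's inequality there is therefore an event $\mathcal A$, of probability at least $1/2$, on which the field and propagator are locally bounded by constants independent of $m$ and $L$. Lemma~\ref{lem:res} applies on $\mathcal A$ with a fixed $a$.

\emph{The determinant.} It remains to verify the second condition in Eq.\,(\ref{needed}). For real $t$,
\[
\frac d{dt}W_m(A+ta)=2\,{\rm Re}\,w(t)\,,\qquad w(t)=\Tr\,[\sigma\cdot a\,G_tu_t^2]\,.
\]
Let $\mathcal D'$ be the part of $\mathcal D$ in which $|\im t|\leq1/(2\|a\|_\infty)$. There $u_t$ is holomorphic and bounded. The operators $(D_t-im)^jG_tu_t^2$, $1\leq j\leq4$, are also bounded, as is
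\[
G_t(1-u_t^2)=\Lambda_f^{-2}(D_t+im)\,u_t(1+u_t)\,.
\]
Equation~(\ref{res}) and interior elliptic regularity now show that $G_tu_t^2$ maps $L^2(B_1)$ to $H^4(B_{1/2})$ with norm at most $C/|t-t_0|$. The embedding of $H^4(B_{1/2})$ in $L^2(B_{1/2})$ is trace class. Hence $w$ is meromorphic on $\mathcal D'$ and $|w(t)|\leq C/|t-t_0|$.

If $t_0\in\mathcal D'$, the residue of $G_t$ has its range in $\ker(D_{t_0}-im)$, on which $u_{t_0}=1$. By Eq.\,(\ref{resolvent}), the residue of $w$ is then the trace of the residue of $(1+tX)^{-1}X$. This equals one, because the eigenvalue is simple.

We conclude that
\[
w(t)=\frac1{t-t_0}+O(1)\qquad(0\leq t\leq1+2\rho)\,.
\]
For $t$ near $t_0$ this is Cauchy's estimate for the bounded holomorphic function $(t-t_0)w(t)$. Elsewhere both terms are bounded. Integration gives
\[
W_m(A+ta)-W_m(A)=2\ln|t-t_0|+O(1)\,,
\]
which establishes Eq.\,(\ref{needed}). Equation~(\ref{master}) now proves part (b). \hfill$\square$

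\section{Conclusion}
\label{sec:four}

The LKF transformation carries a chiral transition unchanged from one covariant gauge to another, but it cannot establish that there is a broken phase. We have shown that quenched noncompact QED3 has a condensate of at least $c\,e^4$, uniformly in the volume and the cutoffs. This proves the assumption made in Ref.\,\cite{BRSR} and agrees qualitatively with the simulations of Ref.\,\cite{KN2}. No \emph{Ansatz} for the vertex or vacuum polarisation enters.

Dynamical fermions suppress a resonance of width $\gamma$ by the factor $\gamma^{2N_f}$. For $N_f\leq1/2$ this is too weak to make the chiral susceptibility finite, and so $N_f^\chi\geq1/2$. If the theory is scale invariant in the infrared at some $N_f$ in this range, with $\Sigma\propto m^{(2-\gamma_m)/(1+\gamma_m)}$, then the theorem requires
\begin{equation}
\gamma_m\geq\frac{2-2N_f}{1+2N_f}\geq\frac12\,.
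\end{equation}

The result has definite limits. We have not evaluated $c$, and the unquenched bounds hold at fixed, though arbitrary, cutoffs. We have not proved that the condensate itself survives at any $N_f>0$, that either critical number is finite, or that they coincide. The bounds do not reach the integer values $N_f\geq1$, and they do not concern deconfinement. Within those limits they constrain every approximation scheme: a truncation that gives no quenched condensate, or a finite susceptibility at some $N_f\leq1/2$, misrepresents QED3 in whichever covariant gauge it is solved.

\end{document}
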